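\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}

\renewcommand{\o}{\overline}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A hierarchy of partition identities]{A hierarchy of partition identities and its mock modular members}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Lovejoy, and Mahlburg found an overpartition identity of Schur type, and asked whether it extends in the way that Andrews extended Schur's theorem. We prove bijectively that it does, for any number of arbitrary residue classes. In the original identity, excluding small parts multiplies the generating function by a specialization of the universal mock theta function $g_2$. We determine all choices of residue classes for which the corresponding factor is mixed mock modular. Apart from rational functions, one obtains exactly the universal mock theta functions $g_2$ and $g_3$ and the third order mock theta functions $f$ and $\nu$. The same question is settled for the partitions in Andrews' theorem of 1969.
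\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and motivation}
We list the parts of a partition in non-decreasing order, $1\le\lambda_1\le\dots\le\lambda_m$, and write $(x_1,\dots,x_s;q)_n:=\prod_{j=1}^s\prod_{h=0}^{n-1}(1-x_jq^h)$ for $n\in\mathbb N_0\cup\{\infty\}$.

Schur's theorem \cite{Sch} matches the partitions into distinct parts congruent to $\pm r\pmod d$ with a class of partitions defined by gap conditions. Andrews placed it in two infinite hierarchies. Let $k\geq2$, and let $b_1,\dots,b_k$ and $d$ be positive integers with
\begin{equation}\label{E:super}
b_1+\dots+b_{j-1}<b_j\quad(2\le j\le k),\qquad b_1+\dots+b_k\le d.
\end{equation}
The sums $b_S:=\sum_{j\in S}b_j$ over non-empty $S\subseteq\{1,\dots,k\}$ are then distinct modulo $d$.

\begin{theorem*}[Andrews \cite{An69,An68}]
The partitions into parts $\lambda_i\equiv b_{S_i}\pmod d$, $S_i\ne\emptyset$, with
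\begin{equation}\label{E:And1}
\lambda_{i+1}-\lambda_i\geq d|S_i|+b_{\min S_i}-b_{S_i}
\end{equation}
are generated by $\prod_j(-q^{b_j};q^d)_\infty$. Those into parts $\lambda_i\equiv-b_{S_i}\pmod d$, $S_i\ne\emptyset$, with
\[
\lambda_1\geq d|S_1|-b_{S_1},\qquad \lambda_{i+1}-\lambda_i\geq d|S_{i+1}|+b_{\min S_{i+1}}-b_{S_{i+1}}
\]
are generated by $\prod_j(-q^{d-b_j};q^d)_\infty$.
\end{theorem*}

Schur's theorem is the case $(b_1,b_2)=(r,d-r)$. See \cite{CL,Do} for refinements and overpartition analogues of Andrews' identities.

Schur's partitions are also connected to the universal mock theta functions (see \cite{GM})
\[
g_2(x;q):=\sum_{n\geq0}\frac{(-q;q)_nq^{n(n+1)/2}}{(x,q/x;q)_{n+1}},\qquad
g_3(x;q):=\sum_{n\geq0}\frac{q^{n(n+1)}}{(x,q/x;q)_{n+1}}.
\]
Bringmann and Mahlburg \cite{BM} proved that requiring all parts to exceed $d$ multiplies Schur's product by $g_3(-q^r;q^d)$. Bringmann, Lovejoy, and Mahlburg \cite{BLM} then found a counterpart for $g_2$. For $1\le r<d/2$ they considered overpartitions with parts of the types $\o r,\o{d-r},\o d,d$ modulo $d$, whose smallest part is $\o r,\o{d-r},\o d$, or $2d$ modulo $2d$. Each difference $\lambda_{i+1}-\lambda_i$ must exceed the appropriate entry of
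\begin{equation}\label{E:BLMmatrix}
\bordermatrix{&\o r&\o{d-r}&\o d&d\cr
\o r&d&2r&d+r&r\cr
\o{d-r}&2d-2r&d&2d-r&d-r\cr
\o d&2d-r&d+r&2d&d\cr
d&d-r&r&d&0}
\end{equation}
by a non-negative multiple of $2d$, where the row is given by $\lambda_{i+1}$ and the column by $\lambda_i$.

\begin{theorem*}[Theorems 1.1 and 1.3 of \cite{BLM}]
These overpartitions are generated by
\[
\frac{(-q^r,-q^{d-r};q^d)_\infty}{(q^{2d};q^{2d})_\infty}.
\]
If instead the smallest part is required to exceed $d$ and to be $d,\o{d+r},\o{2d-r}$, or $\o{2d}$ modulo $2d$, then this product is multiplied by $(1-q^d)g_2(-q^r;q^d)$.
\end{theorem*}

Two problems were posed in \cite{BLM}. The first, to prove the product formula bijectively, was solved by Sang and Shi \cite{SS}. The second was to find generalizations analogous to those of Andrews. We solve the second problem, and then determine exactly how far the mock modularity extends.

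\subsection{Statement of results}
Let $d,k,\ell$ be positive integers, and let $\ba=(a_1,\dots,a_k)$ be any tuple of integers with $1\le a_j\le d$. We assume nothing like \eqref{E:super}, and repetitions are allowed. Write $x\succeq y$ if $x-y$ is a non-negative multiple of $\ell d$. For $S,T\subseteq\{1,\dots,k\}$, possibly empty, put
\[
a_S:=\sum_{j\in S}a_j,\qquad \o A(S,T):=a_S+\sum_{j\in T}(d-a_j).
\]
Let $\mathcal B_\ba$ be the set of partitions $(\lambda_1,\dots,\lambda_m)$ equipped with a sequence of \emph{labels} $S_1,\dots,S_m\subseteq\{1,\dots,k\}$ such that
\begin{enumerate}
\item[(i)] $\lambda_1\succeq a_{S_1}$;
\item[(ii)] $\lambda_{i+1}-\lambda_i\succeq\o A(S_{i+1},S_i)$ for $1\le i<m$.
\end{enumerate}
The empty partition is included. Let $|\lambda|$ be the sum of the parts and $u_j(\lambda)$ the number of labels containing $j$. For $\ba=(r,d-r)$, the labels $\{1\},\{2\},\{1,2\},\emptyset$ correspond to $\o r,\o{d-r},\o d,d$, and $\o A$ is the matrix \eqref{E:BLMmatrix}. Taking $\ell=2$ then gives the overpartitions of \cite{BLM}.

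\begin{theorem}\label{T:product}
For $M\in\mathbb N_0\cup\{\infty\}$ we have
\[
\sum_{\substack{\lambda\in\mathcal B_\ba\\ \text{at most $M$ parts}}}y_1^{u_1(\lambda)}\cdots y_k^{u_k(\lambda)}q^{|\lambda|}
=\frac{(-y_1q^{a_1},\dots,-y_kq^{a_k};q^d)_M}{(q^{\ell d};q^{\ell d})_M}.
\]
\end{theorem}

Under Andrews' hypothesis the labels can be read off from the parts, and we obtain an analogue of each of his two theorems.

\begin{corollary}\label{C:hier}
Assume \eqref{E:super} with $k\geq2$, and fix a sign. Consider overpartitions in which each overlined part satisfies $\lambda_i\equiv\pm b_{S_i}\pmod d$ with $S_i\neq\emptyset$, and each non-overlined part is a multiple of $d$, for which we set $S_i:=\emptyset$. Let $\o B^{\pm}(n)$ count such overpartitions of $n$ with
\begin{align*}
(+)\qquad&\lambda_1\succeq b_{S_1},&\lambda_{i+1}-\lambda_i&\succeq d|S_i|+b_{S_{i+1}}-b_{S_i};\\
(-)\qquad&\lambda_1\succeq d|S_1|-b_{S_1},&\lambda_{i+1}-\lambda_i&\succeq d|S_{i+1}|+b_{S_i}-b_{S_{i+1}}.
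\end{align*}
Then $\o B^\pm(n)$ is the number of partitions of $n$ into distinct parts congruent to some $\pm b_j\pmod d$, with the chosen sign, and unrestricted parts divisible by $\ell d$.
\end{corollary}

For example, take $(b_1,b_2,b_3)=(1,2,4)$, $d=7$, and $\ell=2$. Then $\o B^+(21)=7$ counts
\[
(\o1,7,\o{13}),\ (\o2,7,\o{12}),\ (\o4,7,\o{10}),\ (\o3,\o{18}),\ (\o5,\o{16}),\ (\o6,\o{15}),\ (\o{21}),
\]
and our bijection sends these, in order, to
\[
(2,4,15),\ (1,4,16),\ (1,2,18),\ (4,8,9),\ (2,8,11),\ (1,9,11),\ (1,2,4,14).
\]

For the remaining results we take $\ell=2$, as in \cite{BLM}. Let $\o\sB_\ba(q):=\sum_{\lambda\in\mathcal B_\ba}q^{|\lambda|}$. Define $\o\sC_\ba(q)$ in the same way, with (i) replaced by the conditions $\lambda_1>d$ and $\lambda_1\succeq d+a_{S_1}$. Theorem \ref{T:product} implies that
\begin{equation}\label{E:C=BG}
\o\sC_\ba(q)=\o\sB_\ba(q)\,(1-q^d)\,G_\ba(q),\qquad
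G_\ba(q):=\sum_{m\geq0}\frac{q^{dm}(q^{2d(m+1)};q^{2d})_\infty}{\prod_{j=1}^k(-q^{a_j+dm};q^d)_\infty}.
\end{equation}

One might hope that $G_\ba$ is always mock modular, at least when the product $\o\sB_\ba$ is modular, as it is for $\ba=(r,d-r,s,d-s)$. This fails even for a very generous notion of mock modularity. Let $\calM$ be the $\mathbb C$-algebra generated by the weakly holomorphic modular forms and mock modular forms of all weights and levels, together with the rational functions of $q^{1/N}$, $N\geq1$. (Our conventions are in Section \ref{S:tools}.) In particular, $\calM$ contains all mixed mock modular forms. Recall the third order mock theta functions
\[
f(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q;q)_n^2},\qquad \nu(q):=\sum_{n\geq0}\frac{q^{n(n+1)}}{(-q;q^2)_{n+1}}.
\]

\begin{theorem}\label{T:class}
We have $G_\ba\in\calM$ if and only if $\ba$ appears, up to order, in the following table, where $1\le r<d$ and $1\le s\le d$.
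\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c}
\ba&G_\ba(q)&\ba&G_\ba(q)\\ \hline
(r,d-r)&g_2(-q^r;q^d)&(d,d,d)&q^{-d}\left(f(q^d)-1\right)\\
(r,d-r,d)&g_3(-q^r;q^d)&(s,d)&1/(1+q^s)\\
(d/2)&\nu(q^{d/2})&(d)&1
\end{array}
\]
For every other $\ba$ we also have $\o\sC_\ba\notin\calM$.
\end{theorem}

Thus both universal mock theta functions occur in one hierarchy. The theorem also applies to Andrews' partitions, and shows that the result of \cite{BM} does not extend to them.

\begin{corollary}\label{C:And}
Assume \eqref{E:super} with $k\geq2$. The partitions satisfying \eqref{E:And1} whose parts all exceed $d$ are generated by
\[
(-q^{b_1},\dots,-q^{b_k};q^d)_\infty\,G_{(b_1,\dots,b_k,d)}(q).
\]
This function lies in $\calM$ if and only if $k=2$ and $b_1+b_2=d$. The same is true of its second factor.
\end{corollary}

\begin{remarks}
\hskip1in\newline\noindent{\it 1.}
For $\ba=(r,d-r)$ and $\ell=2$, our bijection is a closed form of the column insertion of Sang and Shi \cite{SS}, who also obtained the sum in \eqref{E:C=BG} in that case. The evaluations in the table are instances of a classical ${}_3\phi_2$ transformation. Those for $g_2$ and $g_3$ are known from \cite{BLM,BM,SS}, and Banerjee and Bringmann \cite{BB} treat them including the case $d=2r$. What is new in Theorem \ref{T:class} is that the table is complete.

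\medskip\noindent{\it 2.}
To prove completeness we compare $G_\ba$ near $q=1$ with an integral of Faddeev's quantum dilogarithm \cite{Fa}. Two ideas are borrowed from quantum topology. Such integrals split into $q$-series by residues, as in Garoufalidis and Kashaev \cite{GK}, and the asymptotics of a $q$-hypergeometric series can depend on the angle of approach, as observed by Garoufalidis and Zagier \cite{GZ}.
\end{remarks}

Section \ref{S:gen} contains the bijection and all of the identities. In Section \ref{S:tools} we derive two obstructions to mock modularity and construct the integral. We find its asymptotic behavior and finish the proof of Theorem \ref{T:class} in Section \ref{S:class}. Section \ref{S:conc} describes what is left open.

\section{Generating functions, a bijection, and identities}\label{S:gen}

From now on we write $Q:=q^d$.

\begin{proof}[Proof of Theorem \ref{T:product}]
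Since $\o A(S,T)=a_S-a_T+d|T|$, conditions (i) and (ii) say exactly that
\begin{equation}\label{E:param}
\lambda_i=a_{S_i}+d\sum_{h<i}|S_h|+\ell d\mu_i\qquad(1\le i\le m)
\end{equation}
for some integers $0\le\mu_1\le\dots\le\mu_m$. Any such sequence is non-decreasing, because $\o A(S,T)\geq0$. Its terms are positive if and only if
\begin{equation}\label{E:pos}
S_1\neq\emptyset\quad\text{or}\quad\mu_1>0.
\end{equation}
Send $\lambda$ to the tuple $(\pi_0,\pi_1,\dots,\pi_k)$, where $\pi_0$ consists of the non-zero numbers $\ell d\mu_i$, and $\pi_j$ has one part $a_j+d(m-i)$ for each $i$ with $j\in S_i$. Then $\pi_0$ is a partition into multiples of $\ell d$, and $\pi_j$ is a partition into $u_j(\lambda)$ distinct parts congruent to $a_j\pmod d$. Summing \eqref{E:param} gives
\[
|\lambda|=\sum_{i=1}^m\big(a_{S_i}+d(m-i)|S_i|+\ell d\mu_i\big)=|\pi_0|+\dots+|\pi_k|.
\]

Conversely, take any tuple of partitions of these kinds. It arises from data $(S_i,\mu_i)_{1\le i\le m}$ if and only if $\pi_0$ has at most $m$ parts and, for each $j\geq1$, all parts of $\pi_j$ are less than $a_j+dm$. The data are then unique, and \eqref{E:pos} says that $m$ is the least integer with this property. Our map is therefore a bijection. It sends the $\lambda$ with at most $M$ parts to the tuples in which $\pi_0$ has at most $M$ parts and the parts of $\pi_j$ are less than $a_j+dM$. These tuples are generated by the stated product.
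\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hier}]
Take $a_j=b_j$ or $a_j=d-b_j$, and overline the parts with non-empty label. By \eqref{E:param} we have $\lambda_i\equiv\pm b_{S_i}\pmod d$, so the overpartition determines the labels. Since $0<a_j<d$, we have $\o A(S,T)>0$ unless $S=T=\emptyset$, so only non-overlined parts repeat. Conditions (i) and (ii) become $(+)$ or $(-)$, and Theorem \ref{T:product} applies.
\end{proof}

Now let $\ell=2$. Let $B_M$ be the product in Theorem \ref{T:product} with all $y_j=1$, and put $B_{-1}:=0$. Adding $d$ to every part maps $\mathcal B_\ba$ bijectively to the set counted by $\o\sC_\ba$. Hence
\[
\o\sC_\ba(q)=\sum_{m\geq0}Q^m(B_m-B_{m-1})=(1-Q)\sum_{m\geq0}Q^mB_m,
\]
and factoring out $B_\infty$ gives \eqref{E:C=BG}. The table follows from a limiting case of \cite[(III.10)]{GR}, which has a short direct proof.

\begin{proposition}\label{P:K}
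We have
\[
K(x,y,c):=\sum_{m\geq0}Q^m\frac{(Q^{m+1},cQ^m;Q)_\infty}{(-xQ^m,-yQ^m;Q)_\infty}
=\sum_{n\geq0}\frac{Q^{n(n-1)/2}\prod_{h=1}^n(xyQ^h-c)}{(-x,-y;Q)_{n+1}}.
\]
\end{proposition}

\begin{proof}
Put $T_m:=(1-xyQ^m)(Q^m,cQ^m;Q)_\infty/(-xQ^m,-yQ^m;Q)_\infty$. The identity
\[
(1+xt)(1+yt)=(1-t)(1-xyt)+t(1+x)(1+y)
\]
at $t=Q^m$ shows that $T_{m+1}-T_m$ is the $m$th term of
\[
(1+x)(1+y)K(x,y,c)-(xyQ-c)K(xQ,yQ,cQ).
\]
As $T_0=0$ and $T_m\to1$, this expression equals $1$. Iterating the resulting recurrence proves the claim.
\end{proof}

For the tuples $(r,d-r)$, $(r,d-r,d)$, $(d/2)$, $(d,d,d)$, $(s,d)$, $(d)$, the function $G_\ba$ equals, respectively,
\begin{gather*}
K(q^r,q^{d-r},-Q),\quad K(q^r,q^{d-r},0),\quad K(q^{d/2},0,-Q),\\
K(Q,Q,0),\quad K(q^s,0,0),\quad K(0,0,0).
\end{gather*}
Proposition \ref{P:K} now gives the entries of the table. They lie in $\calM$ by the known mock modularity of $f$, $\nu$, and the specializations of $g_2$ and $g_3$ at torsion points \cite{Zw,Ka}.

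\begin{proof}[Proof of Corollary \ref{C:And}, assuming Theorem \ref{T:class}]
Let $h(x)$ generate the partitions satisfying \eqref{E:And1}, with $x$ marking the number of parts. Andrews \cite{An69} showed that
\[
h(x)=h(xQ)+\sum_{S\neq\emptyset}xq^{b_S}(xQ;Q)_{|S|-1}\,h\big(xQ^{|S|}\big).
\]
If $h(x)=(x;Q)_\infty\sum_mA_mx^m$, this says that $(1-Q^m)A_m=A_{m-1}\prod_j(1+q^{b_j}Q^{m-1})$. The generating function in question is therefore
\[
h(Q)=(Q;Q)_\infty\sum_{m\geq0}Q^m\frac{\prod_j(-q^{b_j};Q)_m}{(Q;Q)_m}=G_{(b_1,\dots,b_k,d)}(q)\prod_j(-q^{b_j};Q)_\infty.
\]
The tuple $(b_1,\dots,b_k,d)$ is in the table precisely when $k=2$ and $b_1+b_2=d$. In that case the infinite product is modular up to a power of $q$. In all other cases neither $G_{(b_1,\dots,b_k,d)}$ nor $\o\sC_{(b_1,\dots,b_k,d)}=(1-Q)h(Q)/(Q;Q)_\infty$ lies in $\calM$.
\end{proof}

\section{Mock modular forms and quantum dilogarithms near $q=1$}\label{S:tools}

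We use the variables
\[
Q=q^d=e^{-1/z},\qquad P:=e^{-2\pi^2z},
\]
so that $q\to1$ as $z\to\infty$. The letter $c$ now denotes small positive constants. A function is \emph{moderate on $[\phi_1,\phi_2]$} if, for some $z_0$, it is continuous and of polynomial growth on $\{\phi_1\le\arg z\le\phi_2,\ |z|\geq z_0\}$ and holomorphic in the interior of this set.

\subsection{Two obstructions}
Modular forms are taken with weights in $\frac12\mathbb Z$, on finite index subgroups of $\mathrm{SL}_2(\mathbb Z)$, with multipliers of finite order, and $q=e^{2\pi i\tau}$. A holomorphic function $h$ on the upper half-plane is a \emph{mock modular form} of weight $\kappa$ if
\[
h(\tau)+\int_{-\o\tau}^{i\infty}\frac{g(u)}{(-i(u+\tau))^\kappa}\,du
\]
transforms like a modular form of weight $\kappa$ and has at most linear exponential growth at the cusps. Here $g$ is a holomorphic modular form of weight $2-\kappa$, which for convergence is cuspidal if $\kappa\le1$. The case $g=0$ gives the weakly holomorphic modular forms.

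\begin{lemma}\label{L:mock}
Let $h\in\calM$ and $b\in\mathbb R$, and suppose that $e^{-bz}h$ has polynomial growth as $z\to+\infty$. Then $e^{-bz}h$ is moderate on $[-\phi,\phi]$ for every $\phi<\frac\pi2$. Moreover, there is a function $R$, moderate on $[-\frac{3\pi}4,\frac{3\pi}4]$, such that $e^{-bz}h=R(z)+O(e^{-cz})$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
We have $-1/\tau=2\pi idz$. If $h$ is a mock modular form, then the substitution $u\mapsto-1/u$ in its completion gives the usual inversion formula
\[
h=(2\pi dz)^\kappa\left(h_0+\int_0^\infty\frac{g_0(iy)}{(y+2\pi dz)^\kappa}\,dy\right).
\]
Here $g_0(u)$ is a constant multiple of $(-iu)^{\kappa-2}g(-1/u)$, and $h_0$ is a convergent Laurent series in a fractional power of $P$ with finite principal part. The integral is moderate on $[-\frac{3\pi}4,\frac{3\pi}4]$, because $|y+2\pi dz|\asymp y+|z|$ there. So is every rational function of $q^{1/N}$, being meromorphic at $z=\infty$.

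Every $h\in\calM$ is thus a finite sum of such Laurent series with coefficients that are moderate on $[-\frac{3\pi}4,\frac{3\pi}4]$. Expanding the series, we get
\[
e^{-bz}h=\sum_\gamma R_\gamma(z)e^{\gamma z}+O\big(e^{-c|z|}\big)\qquad(|\arg z|\le\phi),
\]
with finitely many exponents $\gamma\geq0$ and with each $R_\gamma$ moderate on $[-\frac{3\pi}4,\frac{3\pi}4]$. If the largest $\gamma$ is positive, then the growth hypothesis forces $R_\gamma$ to decay exponentially on the positive axis. Apply the Phragm\'en--Lindel\"of principle to $z^{-A}R_\gamma(z)\exp(ce^{\mp\pi i/4}z)$, with $A$ large, on the two halves of the sector. It shows that $R_\gamma$ decays exponentially on all of $|\arg z|\le\frac\pi2$, so $R_\gamma=0$ by Carlson's theorem \cite[\S5.8]{Ti}. Hence only $\gamma=0$ occurs.
\end{proof}

\begin{lemma}\label{L:laplace}
There is no function $D$ with either of the following properties.
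\begin{enumerate}
\item[(a)] $D$ is moderate on $[0,\phi]$ for every $\phi<\frac\pi2$, and $D(z)\sim Cz^{1/2}e^{\omega z}$ as $z\to+\infty$, where $C\neq0$ and $\Im\omega<0$.
\item[(b)] $D$ is moderate on $[0,\phi]$ for some $\phi\in(\frac\pi2,\pi)$, and $P\le|\Im D(z)|\le|D(z)|\le e^{-cz}$ for all large real $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $z_1$ put $\mathcal L(s):=\int_{z_1}^\infty D(z)e^{sz}dz$. If $D$ is moderate on $[0,\phi]$, then rotating the path to $z_1+e^{i\phi}\mathbb R_{\geq0}$ continues $\mathcal L$ from its half-plane of convergence to the half-plane $\Re(se^{i\phi})<0$.

In case (a), the latter half-plane contains $-\omega$ if $\phi$ is close to $\frac\pi2$. This is impossible, since $\mathcal L(-\omega-\varepsilon)\sim C\,\Gamma(\frac32)\varepsilon^{-3/2}$ as $\varepsilon\downarrow0$.

In case (b), the two half-planes cover the real line. Thus $\frac1{2i}\big(\mathcal L(s)-\o{\mathcal L(\o s)}\big)$, which is the Laplace transform of $\Im D$, continues analytically along the whole real line. But $\Im D$ has constant sign, and its transform has a finite abscissa of convergence because $|\Im D|\geq P$. By Landau's theorem \cite[Ch.~II, \S5]{Wi}, that abscissa is a singular point.
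\end{proof}

\subsection{The quantum dilogarithm}
On the simply connected domain
\[
\Omega:=\{u:|\Im u|<\pi\}\cup\{u:\Re u>0,\ \Im u>-\pi\}
\]
take the branch of $\log(1+e^u)$ that is real on $\mathbb R$, and put $\Lambda(u):=\int_{-\infty}^u\log(1+e^x)\,dx$. Then
\begin{equation}\label{E:Lambda}
\Lambda(u)=-\Li(-e^u)\quad(|\Im u|<\pi),\qquad \Lambda(u)=\frac{u^2}2+\frac{\pi^2}6+\Li(-e^{-u})\quad(\Re u>0).
\end{equation}
Call $E\subset\Omega$ \emph{admissible} if it has positive distance from $\partial\Omega$ and both $\Re u$ and $\Im u$ are bounded above on $E$. Through each $u\in E$ choose a path $\gamma_u\subset\Omega$ that is the graph of a non-decreasing piecewise linear function. We take it horizontal near $-\infty$, and of slope $1$ both on a segment centered at $u$ and to the right of a fixed vertical line. This can be done so that, uniformly for $u\in E$, the slopes are bounded above, while the length of that segment and the distance to $\partial\Omega$ are bounded below. Define
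\begin{equation}\label{E:Phi}
\Phi(u):=\exp\left(z\int_{\gamma_u}\frac{\log(1+e^x)}{1+e^{2\pi i(u-x)z}}\,dx\right).
\end{equation}
This is a version of Woronowicz's integral \cite{Wo} for Faddeev's function. Its properties below are well known in other normalizations (see, for example, \cite{GK,FW}). We include a proof for the sake of the uniformity.

\begin{lemma}\label{L:Phi}
Let $E$ be admissible. There is a $\delta>0$ such that $\Phi$ is continuous for $u\in E$ and $0\le\arg z\le\frac\pi2+\delta$, holomorphic in $u$ and in $z$ at interior points, and satisfies uniformly
\begin{equation}\label{E:Phiasy}
\Phi(u)=\exp\big(z\Lambda(u)+O(1/|z|)\big)\qquad(|z|\to\infty).
\end{equation}
For real $z>0$ we have
\begin{equation}\label{E:Phiprod}
\Phi(u)=\frac{(-Q^{1/2}e^u;Q)_\infty}{(-Pe^{-2\pi iuz};P^2)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ so that all slopes are at most $\cot2\delta$. For $x\in\gamma_u$ the number $\Im((x-u)z)$ then has the sign of $\Im(x-u)$ and absolute value at least $c|z||\Im(x-u)|$. Hence the kernel $\mathcal K(x):=(1+e^{2\pi i(u-x)z})^{-1}$ is bounded on $\gamma_u$. It equals $1$ before $u$ and $0$ after $u$, up to $O(e^{-c|z||\Im(x-u)|})$. This gives convergence, and by Cauchy's theorem also independence of the path and the stated regularity.

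Replacing $\mathcal K$ by this step function turns the exponent in \eqref{E:Phi} into $z\Lambda(u)$. Off the central segment the error is exponentially small. On that segment we pair $u+\xi$ with $u-\xi$ and use $\mathcal K(u+\xi)+\mathcal K(u-\xi)=1$. The error there is $\ll|z|\int_0^\infty ye^{-c|z|y}dy\ll1/|z|$. This proves \eqref{E:Phiasy}.

It suffices to prove \eqref{E:Phiprod} for real $u$. Move the path above the real axis. It crosses the poles $x=u-(m+\frac12)/z$, $m\geq0$, which contribute $\log(-Q^{1/2}e^u;Q)_\infty$ to the exponent. On the new path we have $\mathcal K(x)=\sum_{n\geq1}(-1)^{n-1}e^{2\pi in(x-u)z}$. Along this path the classical evaluation
\[
\int\log(1+e^x)e^{sx}\,dx=\frac{\pi}{s\sin\pi s}\qquad(-1<\Re s<0,\ \Im s>0)
\]
continues analytically to $s=2\pi inz$. The rest of the exponent is therefore
\[
-\sum_{n\geq1}\frac{(-1)^{n-1}(Pe^{-2\pi iuz})^n}{n(1-P^{2n})}=-\log(-Pe^{-2\pi iuz};P^2)_\infty.\qedhere
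\]
\end{proof}

\subsection{An integral attached to $G_\ba$}
Put
\[
\alpha_j:=\frac{a_j}d\in(0,1],\qquad\sigma:=\sum_j\alpha_j,\qquad\zeta_j:=e^{2\pi i\alpha_j},\qquad p:=k-1,
\]
and define
\[
F(v):=\frac{\Phi\big(v+\pi i-\frac1{2z}\big)\,\Phi\big(v-\frac1{2z}\big)}{\prod_{j=1}^k\Phi\big(v+\frac{1-2\alpha_j}{2z}\big)},\qquad U(v):=\Lambda(v+\pi i)-p\Lambda(v).
\]
If $v$ and $v+\pi i$ range over admissible sets, then in the sector of Lemma \ref{L:Phi} we have
\begin{equation}\label{E:Fasy}
F(v)=\exp\big(zU(v)+O(1)\big).
\end{equation}
With principal branches, let
\[
V(t):=p\Li(-t)-\Li(t),\qquad W(t):=-tV'(t)=p\log(1+t)-\log(1-t).
\]
Then $U(v)=V(e^v)$ for $-\pi<\Im v<0$. Continuing across the cut $e^v>1$ gives
\begin{equation}\label{E:UV}
U(v)=V(e^v)+2\pi iv\qquad(\Re v>0,\ 0<\Im v<\pi).
\end{equation}
Moreover, \eqref{E:Lambda} shows that for $\Re v>0$
\begin{equation}\label{E:Uright}
U(v)=\frac{(v+\pi i)^2-pv^2}2+\frac{(1-p)\pi^2}6+\Li(e^{-v})-p\Li(-e^{-v}).
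\end{equation}

We now fix a contour $\Gamma$, depending on a small $\eta>0$.
\begin{itemize}
\item If $k\geq3$, use \eqref{E:Uright} to choose $X\geq2$ such that $\Re U\le-2\pi^2$ on $X+i[-1,\pi]$. Let $\Gamma$ be the half-line from $-\infty-i\eta$ to $X-i\eta$.
\item If $k\le2$, put $X:=1$. Let $\Gamma$ be the same half-line, followed by the vertical segment from $1-i\eta$ to $1+\frac{3\pi i}2$.
\end{itemize}

\begin{proposition}\label{P:J}
If $\eta$ is small enough, then
\[
J(z):=z\int_\Gamma e^vF(v)\,dv
\]
is moderate on $[0,\frac\pi2+\delta]$ for some $\delta\in(0,\frac\pi4)$, and is $O(|z|)$ there.
\end{proposition}

\begin{proof}
We show that $\Re U<0<\Im U$ on $\Gamma$. The formula $\Li(t)=-\int_0^1\log(1-yt)\frac{dy}y$ shows that $\Im\Li(t)$ has the sign of $\Im t$. Thus $\Im U>0$ for $-\pi<\Im v<0$.

The function $U$ extends continuously from below to the real axis, and we claim that $\Re U<0$ on $(-\infty,X]$. If $p\geq1$, this holds because $\Re U$ tends to $0$ at $-\infty$ and has derivative $\log|1-e^v|-p\log(1+e^v)<0$. If $p=0$, it is clear for $v\le0$, and for $0\le v\le1$ equation \eqref{E:Uright} gives $\Re U\le\frac{1-\pi^2}2+\frac{\pi^2}3<0$.

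If $k\le2$ and $v\in1+i[0,\frac{3\pi}2]$, then the dilogarithms in \eqref{E:Uright} contribute less than $1$ in absolute value. Hence $\Im U>\pi-1$ and $\Re U<\frac{1-\pi^2}2+\frac{\pi^2}6+1<0$ there.

Finally, $U(v)\sim-ke^v$ as $\Re v\to-\infty$. By compactness, $\Re U<0<\Im U$ on $\Gamma$ for small $\eta$, and $\arg U\to\pi-\eta$ at the infinite end. So $\frac\pi2\le\arg U\le\pi-\delta$ on $\Gamma$ for some $\delta>0$. It follows that $\Re(zU)\le0$ for $0\le\arg z\le\frac\pi2+\delta$, and \eqref{E:Fasy} completes the proof.
\end{proof}

\section{The classification}\label{S:class}

We now compare $J$ with $G:=G_\ba$. Until the final proof of this section, $z$ is real and tends to $+\infty$. Put $w:=e^{-2\pi ivz}$, so that $|w|=e^{2\pi z\Im v}$. By \eqref{E:Phiprod},
\begin{equation}\label{E:Fprod}
F(v)=\Psi(v)\,\frac{\prod_j(\zeta_jPw;P^2)_\infty}{(w;P)_\infty},\qquad\text{where}\quad
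\Psi(v):=\frac{(Qe^v,-Qe^v;Q)_\infty}{\prod_j(-Q^{\alpha_j}e^v;Q)_\infty}.
\end{equation}
Suppose that $t=e^v$ is bounded and that $\Im v$ stays away from $\pi\mathbb Z$. Lemma \ref{L:Phi} applies to each factor of $\Psi$ with $|\Im u|\le\pi-c$, where the denominator of \eqref{E:Phiprod} is $1+O(e^{-cz})$. Thus
\begin{equation}\label{E:Psiasy}
\Psi(v)=(1-t)^{-\frac12}(1+t)^{\sigma-\frac{k+1}2}e^{zV(t)}\big(1+O(1/z)\big).
\end{equation}
We also record that
\begin{equation}\label{E:imag}
\Re V(\pm i\rho)=\tfrac{p-1}4\Li(-\rho^2)\quad(\rho>0),\qquad
\prod_j(1-\zeta_j)=(-2i)^ke^{\pi i\sigma}\prod_j\sin\pi\alpha_j.
\end{equation}

Equation \eqref{E:Fprod} continues $F$ meromorphically. In $\Im v>-\pi$, the poles of $\Psi$ are cancelled by zeros of the products $(\zeta_jPw;P^2)_\infty$. The product $(w;P)_\infty$ has simple zeros at $v=\pi in-m/z$ for $n\geq0$ and $m\in\mathbb Z$, and those with $m<0$ are cancelled by the numerator of $\Psi$. So $F$ has at most simple poles there, arranged in rows $v=\pi in-m/z$ with $m,n\geq0$. The first two rows lead to the sums of positive terms
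\[
G=\sum_{m\geq0}Q^m\Psi(-m/z),\qquad G^-:=\sum_{m\geq0}Q^m\Psi(\pi i-m/z).
\]
Clearly $\Psi(-m/z)\le1$, and $\Psi(\pi i-m/z)=(Q^{2m+2};Q^2)_\infty/\prod_j(Q^{\alpha_j+m};Q)_\infty$ decreases with $m$. Since $\log(Q^\alpha;Q)_\infty=-\frac{\pi^2}6z+O(\log z)$ for fixed $\alpha>0$, we obtain
\begin{equation}\label{E:Gsize}
G=O(z),\qquad\log G^-=zV(-1)+O(\log z),\qquad V(-1)=\frac{(2k-1)\pi^2}{12}.
\end{equation}
The residues of $2\pi iz\,e^vF(v)$ in the rows $n=0$ and $n=1$ sum, respectively, to
\begin{align}
G\,\frac{\prod_j(\zeta_jP;P^2)_\infty}{(P;P)_\infty}&=G+O(zP),\label{E:row0}\\
-G^-\frac{\prod_j(\zeta_j;P^2)_\infty}{(1-P^{-1})(P;P)_\infty}&=\big(1+O(P)\big)PG^-\prod_j(1-\zeta_j).\label{E:row1}
\end{align}

Let $L_\psi$ be the half-line from $-\infty+i\psi$ to $X+i\psi$. When moving contours we close them on the left along $\Re v=-(m+\frac12)/z$ and let $m\to\infty$. These segments contribute nothing in the limit, owing to the factor $e^v$. For $k\geq3$ and $0<\psi<\pi$, equations \eqref{E:row0} and \eqref{E:Fasy} and the choice of $X$ give
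\begin{equation}\label{E:shift}
J=G+z\int_{L_\psi}e^vF(v)\,dv+O(zP).
\end{equation}

\subsection{Four or more residues}
In this case $J-G$ is governed by a saddle point with a non-real critical value.

\begin{proposition}\label{P:large}
If $k\geq4$, then $J-G\sim Cz^{1/2}e^{\omega z}$, where $C\neq0$, $\Re\omega>-2\pi^2$, and $\Im\omega<0$.
\end{proposition}

\begin{proof}
Let $\frac\pi2<\psi<\pi$. The derivative of $\Re W(\rho e^{i\psi})$ with respect to $\rho>0$ has the sign of
\[
(p-1)\rho^3-(p+1)\rho^2\cos\psi+(p-1)(1-2\cos^2\psi)\rho+(p+1)\cos\psi.
\]
The coefficients have exactly one change of sign. By Descartes' rule, $\Re W$ first decreases from $0$ and then increases to $\infty$. It therefore has a unique positive zero $\rho(\psi)$, which is simple and depends smoothly on $\psi$. Write
\[
t(\psi):=\rho(\psi)e^{i\psi},\qquad W(t(\psi))=iy(\psi).
\]

On the ray $\psi=\frac\pi2$ we have $\Re W>0$. On the ray $\psi=\pi$, it is negative for $\rho<\rho_*$ and positive for $\rho>\rho_*$, where $\rho_*>1$ solves $(\rho_*-1)^p=\rho_*+1$. Consequently $(\rho,y)\to(0,0)$ as $\psi\to\frac\pi2$, and $(\rho,y)\to(\rho_*,p\pi)$ as $\psi\to\pi$. The only zero of $W'$ is real, so $iy'=W'(t)t'\neq0$, and $y$ is strictly increasing. Since $p\geq3$, there is a $\psi_1\in(\frac\pi2,\pi)$ with $y(\psi_1)=2\pi$. Put
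\[
v_1:=\log t(\psi_1),\qquad\mathcal S(v):=V(e^v)+2\pi iv,\qquad\omega:=\mathcal S(v_1).
\]
As $\Re W>0$ for $\rho>3$, we have $\Re v_1\le\log3<X$.

On $L_{\psi_1}$, equation \eqref{E:Fprod} gives $F=-e^{2\pi ivz}\Psi(v)(1+O(e^{-cz}))$. Since $\mathcal S'(v)=2\pi i-W(e^v)$, the function $\Re\mathcal S$ increases strictly along $L_{\psi_1}$ up to $v_1$ and then decreases strictly. Moreover $\mathcal S'(v_1)=0$ and $\Re\mathcal S''(v_1)<0$. Comparing with the limit at $-\infty$ shows that $\Re\omega>-2\pi\psi_1>-2\pi^2$. Laplace's method, applied to \eqref{E:shift} by means of \eqref{E:Psiasy}, now gives the asymptotic formula with $C\neq0$.

It remains to find the sign of $\Im\omega=\chi(\psi_1)$, where
\[
\chi(\psi):=\Im V(t(\psi))+y(\psi)\log\rho(\psi).
\]
From $dV=-iy\,d\log t$ we get $\chi'=y'\log\rho$. We have $\rho(\psi)<1$ exactly when $(2\cos\frac\psi2)^p>2\sin\frac\psi2$, which holds on an initial subinterval of $(\frac\pi2,\pi)$. So $\chi$ first decreases strictly and then increases strictly. It tends to $0$ as $\psi\to\frac\pi2$, because $y=O(\rho)$. It also tends to $0$ as $\psi\to\pi$, because $\Im V\to-p\pi\log\rho_*$. Hence $\chi<0$ throughout.
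\end{proof}

\subsection{At most three residues}
Here the obstruction is the imaginary part of $J$.

\begin{proposition}\label{P:small}
Suppose that $k\le3$ and that $\ba$ is not in the table of Theorem \ref{T:class}. Then $J=G+O(e^{-cz})$, and $|\Im J|\geq Pe^{cz}$ for large $z$.
\end{proposition}

\begin{proof}
First let $k\le2$. Move $\Gamma$ to $L_{3\pi/2}$, crossing two rows of poles. On the new contour $|w|=P^{-3/2}$, so $F=O(P^{2-k/2}|\Psi|)$ by \eqref{E:Fprod}. By \eqref{E:Psiasy} and \eqref{E:imag}, we have there $\Psi=O(1)$ if $k=2$, and $\Psi=O(e^{e^2z/4})=O(P^{-1/2})$ if $k=1$. In both cases $F=O(P)$. Equations \eqref{E:Gsize}--\eqref{E:row1} therefore give
\[
J=G+PG^-\prod_j(1-\zeta_j)+O(zP).
\]
By \eqref{E:imag}, the product is real only if $k=1$ and $\alpha_1\in\{\frac12,1\}$, or if $k=2$ and either $\sigma=1$ or some $\alpha_j=1$. All of these cases are in the table. Both claims now follow from \eqref{E:Gsize}.

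Next let $k=3$. Put $x:=Pw$ and
\[
H(v):=e^{-\pi i\sigma}\Psi(v)\frac{\prod_j(1-\zeta_jx)}{x(1-x)}=-4\Psi(v)\frac{\prod_j\sin\pi(\xi-\alpha_j)}{\sin\pi\xi},\qquad\xi:=(v-\pi i)z.
\]
This function is real on the line $\Im v=\pi$, and its only possible poles in $0<\Im v<2\pi$ are the points $\pi i-m/z$, $m\geq0$. For $\frac\pi2\le\Im v\le\pi$ we have $P^{1/2}\le|x|\le1$, so \eqref{E:Fprod} gives
\begin{equation}\label{E:FH}
F(v)=-e^{\pi i\sigma}PH(v)\big(1+O(P^{1/2})\big).
\end{equation}
On $L_{\pi/2}$ we have $\Psi=O(1)$ by \eqref{E:Psiasy} and \eqref{E:imag}, and hence $H=O(P^{-1/2})$. On the segment from $X+\frac{\pi i}2$ to $X+\pi i$ we have $H=O(1)$, by \eqref{E:FH}, \eqref{E:Fasy}, and the choice of $X$. Let $L$ be $L_{\pi/2}$ followed by this segment. Then \eqref{E:shift} becomes
\begin{equation}\label{E:JI}
J=G-e^{\pi i\sigma}PI+O(zP),\qquad I:=z\int_Le^vH(v)\,dv=O\big(zP^{-1/2}\big).
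\end{equation}
This proves the first claim.

By the reflection principle, $\o I$ is the same integral taken over the mirror image of $L$ in the line $\Im v=\pi$. The residue theorem gives $I-\o I=-e^{-\pi i\sigma}G^-\prod_j(1-\zeta_j)$, that is,
\begin{equation}\label{E:ImI}
\Im I=-4G^-\prod_j\sin\pi\alpha_j.
\end{equation}
If $\sigma\in\mathbb Z$, then no $\alpha_j$ equals $1$, since otherwise $\ba$ would be $(r,d-r,d)$ or $(d,d,d)$ up to order. In this case the second claim follows from \eqref{E:JI}, \eqref{E:ImI}, and \eqref{E:Gsize}.

If $\sigma\notin\mathbb Z$, we show that $\Re I$ dominates. For small $\varepsilon>0$, deform $L$ into the path
\[
-\infty+i(\pi-\varepsilon)\ \longrightarrow\ \varepsilon+i(\pi-\varepsilon)\ \longrightarrow\ \varepsilon+\pi i\ \longrightarrow\ X+\pi i.
\]
No poles are crossed, and on the whole path
\[
|H(v)|\asymp\exp\big(z\Re V(e^v)+2\pi z(\pi-\Im v)\big).
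\]
This follows from \eqref{E:Psiasy} on the first piece, and from \eqref{E:FH}, \eqref{E:Fasy}, and \eqref{E:UV} on the other two.

The Taylor coefficients of $V(-t)$ are positive, so $\Re V\le V(-1)$ on the closed unit disc. On the other hand,
\[
\rho\frac{d}{d\rho}\Re V(-\rho)=\log\frac{\rho+1}{(\rho-1)^2}>0\qquad(1<\rho<3),
\]
so $V_0:=\Re V(-2)>V(-1)$. Since $\Re V$ is continuous, the first two pieces contribute $O(e^{(V_0-c)z})$ to $I$ if $\varepsilon$ is small. On the third piece the integrand is real and never vanishes, so it has constant sign. The part $2\le|e^v|\le3$ of this piece then shows that $|\Re I|\gg e^{V_0z}$. By \eqref{E:ImI} and \eqref{E:Gsize}, this is exponentially larger than $|\Im I|+z$. As $\sin\pi\sigma\neq0$, the second claim follows from \eqref{E:JI}.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}
The tuples in the table were treated in Section \ref{S:gen}. Let $\ba$ be any other tuple, and suppose that $G\in\calM$ or $\o\sC_\ba\in\calM$. In the first case put $\theta=\widetilde\theta:=1$. In the second case \eqref{E:C=BG} shows that
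\[
G\prod_j(-Q^{\alpha_j};Q)_\infty=\frac{(Q^2;Q^2)_\infty}{1-Q}\,\o\sC_\ba\in\calM,
\]
and we put
\[
\theta:=e^{-k\pi^2z/12}\prod_j(-Q^{\alpha_j};Q)_\infty,\qquad
\widetilde\theta:=e^{-k\pi^2z/12}\prod_j\Phi\Big(\frac{1-2\alpha_j}{2z}\Big).
\]
Since $\Lambda(0)=\frac{\pi^2}{12}$, Lemma \ref{L:Phi} and Proposition \ref{P:J} show in both cases that $\widetilde\theta J$ is moderate on $[0,\frac\pi2+\delta]$ for some $\delta\in(0,\frac\pi4)$. They also show that as $z\to+\infty$ the real function $\theta$ tends to a positive limit, and that
\[
\widetilde\theta J=\theta J+O(zP).
\]
In particular $\theta G=O(z)$ on the positive axis, so Lemma \ref{L:mock} applies to $\theta G$.

If $k\geq4$, then $D:=\widetilde\theta J-\theta G$ is moderate on $[0,\phi]$ for every $\phi<\frac\pi2$. By Proposition \ref{P:large} it has property (a) of Lemma \ref{L:laplace}, a contradiction.

If $k\le3$, let $R$ be the function that Lemma \ref{L:mock} attaches to $\theta G$. Replacing $R(z)$ by $\frac12(R(z)+\o{R(\o z)})$, we may assume that $R$ is real on the positive axis. Then $D:=\widetilde\theta J-R$ is moderate on $[0,\frac\pi2+\delta]$, and for real $z$
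\[
D=\theta(J-G)+O(e^{-cz}),\qquad\Im D=\theta\Im J+O(zP).
\]
By Proposition \ref{P:small} it has property (b) of Lemma \ref{L:laplace}. This contradiction completes the proof.\qed

\section{Concluding remarks}\label{S:conc}

Theorem \ref{T:product} holds for every $\ell$, while Theorem \ref{T:class} concerns the modulus $2d$ of \cite{BLM}. It also covers $\ell=1$. Indeed, $(-Q;Q)_m/(Q^2;Q^2)_m=1/(Q;Q)_m$, so the generating functions for $\ba$ with $\ell=1$ are those for $(a_1,\dots,a_k,d)$ with $\ell=2$.

We have not settled the analogous question for $\ell\geq3$. There the integrand has a row of poles on each line $\Im v=2\pi n/\ell$, and several saddle points compete. We expect that no further mock modular examples occur.

\end{document}
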